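\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of Survival for the One-Dimensional\\ Renewal Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the renewal contact process, each site recovers at the epochs of its own renewal process with interarrival distribution $\mu$. We give a short, self-contained proof that the critical infection parameter $\lambda_c(\mu)$ on $\Z$ is finite whenever $\mu$ is not a point mass. This contains both survival theorems of de Carvalho and de Lima and confirms a conjecture of Santos and Vares. The proof combines an elementary bound on the probability of a renewal in a short interval with one block construction and a union bound over paths. It uses neither the renewal theorem nor planar duality.
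\end{abstract}

\section{Introduction}

Harris's contact process \cite{Harris1974} describes an infection on $\Z^d$ that is passed between neighbors and from which individuals recover spontaneously. In its graphical construction \cite{Harris1978}, transmissions and recoveries are both read off from Poisson processes. Fontes, Marchetti, Mountford and Vares \cite{FMMV} replaced the recovery clocks by renewal processes, obtaining the \emph{renewal contact process}, which is in general not Markovian.

We work on $\Z$. Let $\mu$ be a probability measure on $(0,+\infty)$ and let $\lambda>0$. Each site $x$ carries a set $\cR_x\subset(0,+\infty)$ of \emph{recovery marks}, the epochs of a renewal process started at time $0$ with interarrival distribution $\mu$. Each ordered pair $(x,y)$ of neighbors carries a Poisson process of rate $\lambda$, whose points are \emph{arrows} from $x$ to $y$. All these processes are independent. For $A\subseteq\Z$, the infected set $\xi^A_t$ consists of the sites $y$ such that $(y,t)$ can be reached from $A\times\{0\}$ by a path that moves forward in time, changes site only along arrows, and meets no mark. In particular, $\xi^A_t=\bigcup_{x\in A}\xi^{\{x\}}_t$. We say that $\xi^A$ \emph{survives} if $\xi_t^A\ne\emptyset$ for all $t\ge0$, and we put
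\[
\lambda_c(\mu):=\inf\bigl\{\lambda>0:\PP(\xi^{\{0\}}\text{ survives})>0\bigr\}.
\]

Much of the literature asks whether $\lambda_c(\mu)$ vanishes. It does for sufficiently heavy and regular tails \cite{FMMV}, and it is positive under a moment condition slightly stronger than finite mean \cite{FMV,FMUV}.

Our concern is whether $\lambda_c(\mu)$ is finite. If $\mu$ is \emph{degenerate}, that is, a point mass, then all sites recover together and $\lambda_c(\mu)=+\infty$. Santos and Vares \cite{SV} conjectured that this is the only obstruction. They proved finiteness for continuous laws with bounded support and for absolutely continuous laws with decreasing hazard rate. De Carvalho and de Lima \cite{CL} then proved it for non-degenerate arithmetic laws, and for laws whose renewal measure has a locally small atomic part. Their proof uses the renewal theorem, a decomposition of the renewal measure into atomic and continuous parts, a separate percolation comparison for each class, and a contour argument on a dual graph. To our knowledge, the general case had remained open.

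We treat all non-degenerate laws by a single, shorter argument. It rests on the observation that the probability of a mark in a short interval need not be small: a bound $q<1$ is enough, and such a bound follows by looking at one step of the renewal process. Restarting the process at each mark then shows that demanding $M$ marks in prescribed short intervals costs a factor $q^M$. This one estimate controls both ways in which recoveries can obstruct a block of $M$ sites, namely that every site is marked or that some site is marked $M$ times.

Several ideas are borrowed. The use of blocks in which one site escapes recovery comes from the arithmetic case of \cite{CL}. The idea of restarting at a mark, in order to bound the probability that many prescribed places are all closed, is also from \cite{CL}. Bounds on the number of marks are used in \cite{SV} to give the infection room to move. Our percolation estimate adapts the construction of Lipschitz surfaces by Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. No result of these papers is assumed below.

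Section~\ref{sec:main} contains the statements and two examples. The renewal bounds are in Section~\ref{sec:renewal} and the percolation estimate is in Section~\ref{sec:perc}. They are put together in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
If $\mu$ is non-degenerate, then $\lambda_c(\mu)<+\infty$.
\end{theorem}

The same conclusion follows on $\Z^d$ for every $d\ge1$, by keeping only the infection paths inside a coordinate axis.

Theorems 2.1 and 2.2 of \cite{CL} are special cases. To state them, let $U:=\sum_{n\ge0}\mu^{*n}$ be the renewal measure and let $U_{\mathrm{at}}$ be its atomic part. Call $\mu$ \emph{arithmetic} if it is carried by the multiples of some positive number.

\begin{corollary}\label{cor:CL}
We have $\lambda_c(\mu)<+\infty$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\mu$ is arithmetic and non-degenerate;
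\item[\rm(ii)] $\sup_{a\ge0}U_{\mathrm{at}}\bigl((a,a+\kappa]\bigr)<2^{-9}$ for some $\kappa>0$, as happens when $\mu$ has no atoms.
\end{itemize}
\end{corollary}

\begin{example}[Mixtures]
Let $\mu$ be a mixture of a purely atomic law, with weight $p$, and a non-atomic law. Example 2.1 of \cite{CL} gives $\lambda_c(\mu)<+\infty$ for $p<1/513$. Theorem~\ref{thm:main} gives it for every $p<1$.
\end{example}

\begin{example}[Two incommensurable atoms]
Let $\mu(\{1\})=\mu(\{\sqrt2\})=1/2$. This law is neither continuous nor arithmetic, and $U_{\mathrm{at}}(\{1\})=1/2$. It is covered by Theorem~\ref{thm:main}, but not by the criteria of \cite{SV,CL}.
\end{example}

\section{Local bounds for the renewal marks}\label{sec:renewal}

From now on $\mu$ is non-degenerate and $\N_0:=\{0,1,2,\dots\}$. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put $S_0:=0$, $S_n:=X_1+\dots+X_n$ and $\cR:=\{S_n:n\ge1\}$.

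\begin{lemma}[Avoiding a short interval]\label{lem:avoid}
There exist $\delta>0$ and $q\in(0,1)$ such that
\[
\PP\bigl(\cR\cap(a,a+\delta]\ne\emptyset\bigr)\le q\qquad\text{for all }a\ge0.
\]
\end{lemma}

\begin{proof}
Take two points $0<b<b'$ in the support of $\mu$, and fix $\delta$ with $0<2\delta<\min\{b,b'-b\}$. Then
\[
\alpha:=\mu\bigl([b-\delta,b+\delta]\bigr)>0
\qquad\text{and}\qquad
\beta:=\mu\bigl((b+2\delta,+\infty)\bigr)>0.
\]
Let $I:=(a,a+\delta]$ and $J:=(a-b-\delta,\,a-b+2\delta]$, so that $J$ lies to the left of $I$. Let $r$ be the probability that $(S_n)_{n\ge0}$ visits $J$. Here are two ways for $\cR$ to miss $I$.
\begin{itemize}
\item The walk visits $J$, and the step after its first visit exceeds $b+2\delta$. This step jumps over $I$. The probability is $r\beta$.
\item The first step $X_1$ lies in $[b-\delta,b+\delta]$, and the walk $(S_{n+1}-X_1)_{n\ge0}$ does not visit $J$. Then $\cR$ misses $I$ because $I-X_1\subseteq J$. The probability is $\alpha(1-r)$.
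\end{itemize}
One of $r$ and $1-r$ is at least $1/2$, so we may take $q:=1-\frac12\min\{\alpha,\beta\}$.
\end{proof}

Fix such $\delta$ and $q$. A \emph{window} is an interval $(a,a+\delta]$ with $a\ge0$.

\begin{lemma}[Each mark costs a factor $q$]\label{lem:product}
For disjoint windows $I_1,\dots,I_j$ and $m_1,\dots,m_j\in\N_0$,
\[
\PP\bigl(|\cR\cap I_i|\ge m_i\text{ for all }i\bigr)\le q^{m_1+\dots+m_j}.
\]
\end{lemma}

\begin{proof}
List the windows from left to right, repeating each $I_i$ exactly $m_i$ times, and call the list $J_1,\dots,J_m$. Put $T_0:=0$. Let $T_i$ be the first point of $\cR\cap J_i$ strictly after $T_{i-1}$, with $T_i:=+\infty$ if there is none. The event in the statement implies $T_m<+\infty$.

On $\{T_{i-1}<+\infty\}$, the strong Markov property of $(S_n)$ shows that the marks after $T_{i-1}$, shifted back by $T_{i-1}$, form a copy of $\cR$ independent of the past. For $T_i$ to be finite, this copy must meet $(J_i-T_{i-1})\cap(0,+\infty)$, which is contained in a window. Lemma~\ref{lem:avoid} gives $\PP(T_i<+\infty)\le q\,\PP(T_{i-1}<+\infty)$, and hence $\PP(T_m<+\infty)\le q^m$.
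\end{proof}

\section{Dependent oriented percolation}\label{sec:perc}

Let $\V:=\{(k,n)\in\Z\times\N_0:k+n\text{ is even}\}$, and suppose that each vertex of $\V$ is randomly declared open or closed. Following \cite{DDGHS}, we obtain an open path as the right boundary of a set that grows to the right only through closed vertices.

\begin{proposition}\label{prop:perc}
Suppose that
\begin{equation}\label{eq:sparse}
\PP(\text{all vertices of $A$ are closed})\le10^{-3|A|}\qquad\text{for every finite }A\subset\V.
\end{equation}
Then, with probability at least $4/7$, there are open vertices $(k_n,n)$, $n\in\N_0$, such that $k_0=0$ and $|k_{n+1}-k_n|=1$ for all $n$.
\end{proposition}

\begin{proof}
Consider the following moves within $\V$:
\begin{itemize}
\item the \emph{left moves} $(k,n)\to(k-1,n\pm1)$, which are always allowed;
\item the \emph{right move} $(k,n)\to(k+2,n)$, which is allowed only if $(k,n)$ is closed.
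\end{itemize}
Let $G$ be the set of vertices that can be reached from $H:=\{(k,n)\in\V:k\le0\}$ by zero or more allowed moves.

If $(2,0)\in G$, some self-avoiding path of allowed moves leads from $H$ to $(2,0)$. Tracing paths backwards from $(2,0)$, we see that there are at most $3^\ell$ candidates with $\ell$ moves. If a candidate has $j$ right moves, its horizontal displacement $2j-(\ell-j)$ is positive, so $j>\ell/3$. These moves start at distinct vertices, so by \eqref{eq:sparse} they are all allowed with probability at most $10^{-\ell}$. Therefore
\[
\PP\bigl((2,0)\in G\bigr)\le\sum_{\ell\ge1}(3/10)^\ell=3/7.
\]

Suppose now that $(2,0)\notin G$, and put $k_n:=\sup\{k:(k,n)\in G\}$. Two left moves lead from $(k,0)$ to $(k-2,0)$, so $k_0=0$. Left moves also give $k_{n+1}\ge k_n-1$ and $k_n\ge k_{n+1}-1$. Thus every $k_n$ is finite, and $|k_{n+1}-k_n|=1$ by parity. Finally, $(k_n,n)$ is open, since otherwise a right move would put $(k_n+2,n)$ in $G$.
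\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a positive integer $M$ with $(M+2)q^M\le10^{-3}$, and put $h:=\delta/2$. To each $(k,n)\in\V$ we attach the block and the window
\[
B_k:=\{kM,\dots,kM+M-1\},\qquad W_n:=\bigl(nh,(n+2)h\bigr].
\]
Distinct vertices with the same block have disjoint windows, because their second coordinates have the same parity. Cut the time axis into \emph{slots} $(is,(i+1)s]$, $i\in\N_0$, of length $s:=h/(4M^3)$. Declare $(k,n)$ \emph{closed} if at least one of the following holds, and \emph{open} otherwise:
\begin{itemize}
\item[(a)] every site of $B_k$ has a mark in $W_n$;
\item[(b)] some site of $B_k$ has at least $M$ marks in $W_n$;
\item[(c)] for some $x\in B_k$ and $y\in\{x-1,x+1\}$, some slot in $W_n$ has no arrow from $x$ to $y$.
\end{itemize}
There are $2M$ pairs $(x,y)$ and $8M^3$ slots in (c), so its probability is at most $16M^4e^{-\lambda s}$. Choose $\lambda$ so large that this is at most $q^M$.

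\medskip\noindent
\emph{Step 1: condition \eqref{eq:sparse} holds.}
Splitting (b) according to the site involved, we get $M+2$ possible causes for a vertex to be closed. Let $A\subset\V$ be finite. Assign one cause to each of its vertices, and let $j$ be the number of vertices assigned (c).

These $j$ events involve different Poisson processes or disjoint time intervals. They are therefore independent of one another and of the marks, and they all occur with probability at most $q^{Mj}$. Each of the other $|A|-j$ causes demands $M$ marks: either one at each of $M$ sites, or $M$ at one specified site. At any given site, the demands of different vertices concern disjoint windows. By Lemma~\ref{lem:product} and the independence of the $\cR_x$, all these demands are met with probability at most $q^{M(|A|-j)}$. Summing over the assignments gives
\[
\PP(\text{all vertices of $A$ are closed})\le(M+2)^{|A|}q^{M|A|}\le10^{-3|A|}.
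\]

\medskip\noindent
\emph{Step 2: an open path carries the infection.}
Suppose that there are open vertices $(k_n,n)$, $n\in\N_0$, as in Proposition~\ref{prop:perc}. Since (a) fails, we can choose $x_n\in B_{k_n}$ with no mark in $W_n$. We show by induction that
\begin{equation}\label{eq:infected}
x_n\in\xi^{B_0}_t\qquad\text{for all }t\in\bigl[(n+1)h,(n+2)h\bigr].
\end{equation}
For $n=0$ this holds because $x_0\in B_0$ has no mark in $(0,2h]$.

Assume \eqref{eq:infected} for $n$. The overlap $W_n\cap W_{n+1}=((n+1)h,(n+2)h]$ consists of $4M^3$ slots, which we group into $2M^2$ runs of $2M$ consecutive slots. The set $B_{k_n}\cup B_{k_{n+1}}$ consists of $2M$ consecutive sites. Since (b) fails at both vertices, these sites have fewer than $2M^2$ marks in the overlap altogether. Hence there is a run during which none of them has a mark.

The site $x_n$ is infected at the start of this run. Since (c) fails at both vertices, in each slot of the run the infection can advance one site towards $x_{n+1}$. As $|x_{n+1}-x_n|<2M$, it reaches $x_{n+1}$ within the run. That site has no mark in $W_{n+1}$, so it stays infected up to time $(n+3)h$. This proves \eqref{eq:infected} for $n+1$, and so $\xi^{B_0}$ survives.

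\medskip
By Steps 1 and 2 and Proposition~\ref{prop:perc}, the process $\xi^{B_0}$ survives with probability at least $4/7$. When it does, so does $\xi^{\{x\}}$ for one of the $M$ sites $x\in B_0$. Translation invariance yields
\[
\PP(\xi^{\{0\}}\text{ survives})\ge\frac{4}{7M}>0,
\]
and therefore $\lambda_c(\mu)\le\lambda<+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CL}]
If $\mu$ is a point mass at $c>0$, then $U_{\mathrm{at}}(\{c\})=1$, so the supremum in (ii) is at least $1$. Thus $\mu$ is non-degenerate in both cases, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
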